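# Distinct volume subsets: an exponent almost independent of the size of the simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky proved that any $n$ points in $\mathbb R^d$ contain $\Omega(n^{1/((2a-1)d)})$ points whose $a$-subsets have pairwise distinct non-zero volumes. We replace the factor $2a-1$ by $O(\log^5a)$. For $a\le d/2$ this determines the exponent up to a factor $O(\log^5 a)$. We also prove an explicit bound which, for large $d$, asymptotically doubles the known exponent in Erdős's problem on subsets with distinct distances.

## 1. Introduction

Fix $2\le a\le d+1$. Call a set in $\mathbb R^d$ *rainbow* if the non-zero $(a-1)$-dimensional volumes of its $a$-subsets are pairwise distinct. Let $h_{a,d}(n)$ be the largest $t$ such that every $n$-point set in $\mathbb R^d$ has a rainbow $t$-subset. Logarithms are to base 2.

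**Previous results.** Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky [4] proved
$$h_{a,d}(n)=\Omega_{a,d}\big(n^{1/((2a-1)d)}\big).\tag{1}$$
They obtained the better exponents $1/(3d-3)$ for $a=2$ and $1/(2d+2)$ for $a=d+1$. To my knowledge, (1) is still the best lower bound for $3\le a\le d$; it is the bound quoted in Furukawa's 2026 note [5]. For $4\le a\le d$, the upper bounds in [4, 5] have exponents $(a-2)/d$ and $1/2$.

For distances in the plane, $n^{1/3}\ll h_{2,2}(n)\ll n^{1/2-c}$ by [3] and [8]. For distances in $\mathbb R^3$, the energy estimates of Tidor, Yu and Zakharov [11] are now available. We claim nothing new in these two cases.

**New results.**

**Theorem 1.** There is an absolute constant $C$ such that, for all $2\le a\le d+1$ and with $b=\min(a,\,d-a+3)$,
$$h_{a,d}(n)\ge c_{a,d}\,n^{1/\left(C(d+a\log b)\log^4b\right)}.$$
In particular, the exponent is $\Omega(1/(d\log^5a))$, and it is $\Omega(1/d)$ when $d-a$ is bounded.

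This multiplies the exponent in (1) by $\Omega(a/\log^5a)$. We do not compute $C$, so for small $a$ we also prove an explicit bound.

**Theorem 2.** For all $2\le a\le d+1$, we have $h_{a,d}(n)\ge n^{2/((2a-1)(d+1))-o(1)}$.

This improves (1) whenever $3\le a\le d$. For distances it improves $1/(3d-3)$ to $2/(3d+3)$ for every $d\ge4$.

A routine variation on the grid example of [4] shows that Theorem 1 is nearly sharp for $a\le d/2$.

**Proposition 3.** $h_{a,d}(n)=O_{a,d}\big(n^{2(a-1)/(a(d-a+2))}\big)$.

Thus for $a\le d/2$ the exponent lies between $c/(d\log^5a)$ and $4/d$. The previous bounds differed by a factor of order $a^2$.

**Outline of Theorem 1.** We pass to a subset in which flats of codimension $i$ contain at most a fraction $K^{-i}$ of the points. The method of [4] bounds the probability of a repeated volume by using the randomness of one vertex. We show that the other vertices contribute too: if the dimension is at least $2a$, the probability is at most $K^{-\Omega(a/\log^4a)}$.

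Repeated volumes produce singular matrices of inner products, taken modulo the span of about $a$ points (Section 6). We remove those points one at a time and gain a power of $K$ at each step (Section 5). Each removal may raise the rank, and an incidence bound lets us lower it again at smaller expense.

## 2. Repeated volumes

The following is the deletion argument of [4], combined with Jensen's inequality.

**Lemma 4.** Suppose $|P|\ge4t$ and $P$ has no rainbow $t$-subset. For independent uniform $Z\in P^{a-1}$ and $x,x'\in P$,
$$p:=\Pr[\operatorname{vol}(Z,x)=\operatorname{vol}(Z,x')\ne0]\ge c_a\,t^{1-2a}.$$

*Proof.* Sample $2t$ points independently. Two distinct $a$-sets of samples, with common part $S$, have the same non-zero volume with probability $\mathbb E_S\sum_{\rho>0}\Pr[\operatorname{vol}=\rho\mid S]^2$. By Jensen's inequality this is non-decreasing in $|S|$, so it is at most $p$.

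The expected number of coincident pairs of samples is at most $t/2$. If $(2t)^{2a}p\le t/2$, then for some outcome deleting at most $t$ samples leaves a rainbow set of size at least $t$. ∎

## 3. An entropy calculus

To avoid repeated dyadic pigeonholing, we use Hrushovski's coarse pseudofinite dimension [7]; see [2, §2.1] for an exposition. We write it in entropy notation.

Let $P_\nu\subset\mathbb R^D$ be finite sets and let $K_\nu\to\infty$. Consider the ordered field $\mathbb R$ together with the hereditarily finite sets built from it, equipped with membership, cardinality and a well-ordering. Take a non-principal ultrapower, with field $\mathbb R^*$, and name $P=(P_\nu)$ and $K=(K_\nu)$ as constants. Subspaces are taken over $\mathbb R^*$ and are coded by tuples from $\mathbb R^*$.

For an internally finite set $S$, let $\delta(S)$ be the standard part of $\log|S|/\log K$, with $\delta(\emptyset)=-\infty$. For finite tuples $\xi,B$, put
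$$H(\xi\mid B)=\inf\{\delta(S):\ \xi\in S,\ S\text{ is }B\text{-definable}\}.$$
This is finite for every tuple we use. Since cardinality is in the language, $\delta$ is continuous in the sense of [2, 7]. We therefore have the following standard facts.

- $H(\xi,\eta\mid B)=H(\xi\mid B)+H(\eta\mid B,\xi)$.
- Enlarging $B$ cannot increase $H(\xi\mid B)$, and $H(\xi\mid B)=0$ if $\xi$ is $B$-definable.
- Every non-empty $B$-definable set $S$ contains some $\xi$ with $H(\xi\mid B)=\delta(S)$.

Put $I(\xi;\eta\mid B)=H(\xi\mid B)-H(\xi\mid B,\eta)$. This is symmetric and non-negative. For a tuple $X$ of $m$ points of $P$, define the *deficiency*
$$\Delta(X\mid B)=m\,\delta(P)-H(X\mid B)\ge0.$$
It obeys the chain rule and is non-decreasing in both $X$ and $B$. A definable event of probability $K^{-g}$ contains a tuple of deficiency $g$.

Let $\mathbb F_B$ be the field of $B$-definable elements of $\mathbb R^*$. It is algebraically closed in $\mathbb R^*$, and every $B$-definable subspace has a basis over it. Write $\operatorname{span}(v\mid B)$ for the smallest $B$-definable linear subspace containing the vector $v$.

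The next lemma supplies the conditionally independent copies familiar from information theory.

**Lemma 5.** For a tuple $\xi$ from $\mathbb R^*$ and tuples $B,B'$, there is $\xi'$ with the same type as $\xi$ over $B$ such that $I(\xi';B'\mid B)=0$, and such that $\mathbb F_B(\xi')$ and $\mathbb F_{B,B'}$ are linearly disjoint over $\mathbb F_B$.

*Proof.* The extension $\mathbb F_B(\xi)/\mathbb F_B$ is regular. Hence the polynomials over $\mathbb F_B$ vanishing at $\xi$ generate a prime ideal $\mathfrak p$ over $\mathbb R^*$. We need a realization of the type that avoids every $(B,B')$-definable set with $\delta<H(\xi\mid B)$, and avoids the zero set $Z(f)$ of every $f\notin\mathfrak p$ over $\mathbb F_{B,B'}$.

If there is none, countable saturation and primality give a $B$-definable $S\ni\xi$ and $f\notin\mathfrak p$ with $\delta(S\setminus Z(f))<H(\xi\mid B)$. The polynomials $f'$ of degree at most $\deg f$ with this property form a vector space. By considering a basis, we see that this space is defined by $|S\setminus Z(f')|\le K^\tau$ for some rational $\tau<H(\xi\mid B)$.

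The space therefore has a basis over $\mathbb F_B$. Each element of that basis vanishes at $\xi$, by the definition of $H$. Thus $f\in\mathfrak p$, a contradiction. ∎

A *copy of $\xi$ over $B$* always means such a $\xi'$, with $B'$ consisting of everything chosen so far. Several copies are chosen successively. We use two consequences throughout.

**(C1)** If $\xi_1,\dots,\xi_m$ are copies of $\xi$ over $(B,\eta)$, where $\xi_1=\xi$ is allowed, then $I(\xi_1,\dots,\xi_m;\eta\mid B)\le mI(\xi;\eta\mid B)$. If the copies and $B$ define $\eta$, then $H(\eta\mid B)\le mI(\xi;\eta\mid B)$.

**(C2)** Suppose $v$ depends linearly on $\xi$, with coefficients in $\mathbb F_B$. The vector $v'$ corresponding to a copy over $B$ satisfies $\operatorname{span}(v'\mid B,B')=\operatorname{span}(v\mid B)$. So if this span has dimension $e$, then $e$ copies give a basis of it. The analogue holds for affine spans.

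## 4. An incidence lemma

We use Matoušek's partition theorem [9]: *given a finite $S\subset\mathbb R^j$, $j\ge2$, and an integer $2\le\sigma<|S|$, one can partition $S$ into classes with sizes in $[\sigma,2\sigma)$, each enclosed in a relatively open simplex, so that every hyperplane crosses $O_j((|S|/\sigma)^{1-1/j})$ of the simplices.* The simplices may be lower-dimensional, and "crosses" means "meets but does not contain".

**Lemma 6.** Let $\alpha\in(\mathbb R^*)^N$ lie in a $B$-definable affine subspace of dimension $j$. Let $v\in(\mathbb R^*)^N$ and $v_0\in\mathbb R^*$ depend linearly on a point $x\in P$, with coefficients in $\mathbb F_B$. Suppose that
$$\alpha\cdot v=v_0,\qquad \operatorname{span}(v\mid B,\alpha)=(\mathbb R^*)^N,\qquad I(x;\alpha\mid B)\le w.$$
Then $T:=jw-H(\alpha\mid B)\ge0$. Moreover, if $u$ is an integer with $1\le u<j$, and $T/u<p\le w$, then there is a subspace $V\ni v$ of codimension at least $j-u$ with $I(x;V\mid B,\alpha)\le jp$.

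*Proof.* Each copy of $x$ over $(B,\alpha)$ gives an equation satisfied by $\alpha$. By (C2), this equation cuts down any previously defined affine space of positive dimension containing $\alpha$. So $j$ copies determine $\alpha$, and (C1) gives $T\ge0$.

Fix a small $\varepsilon>0$ and a rational $\theta$ with $j(w-p)<\theta<j(w-p)+\varepsilon$. Since $jp>T$, we have $0<\theta<H(\alpha\mid B)$. In the given affine subspace choose a $B$-definable $S\ni\alpha$ with $\delta(S)\le H(\alpha\mid B)+\varepsilon$. Partition $S$ with $\sigma=\lfloor|S|K^{-\theta}\rfloor$. The well-ordering lets us choose the partition $B$-definably.

Let $\Sigma$ be the index of the class containing $\alpha$, and put $B_1=(B,\Sigma)$. The number and sizes of the classes give
$$0<jp-T-\varepsilon\le H(\alpha\mid B_1)\le H(\alpha\mid B)+\varepsilon-\theta.$$
So the simplex of $\Sigma$ is not a point. The hyperplane $\{\alpha':\alpha'\cdot v=v_0\}$ cannot contain this simplex, since $v$ would then be orthogonal to a non-zero $(B,\alpha)$-definable vector. It therefore crosses the simplex, whence $H(\Sigma\mid B,x)\le\theta(1-1/j)$. Since $H(\alpha\mid B_1,x)=H(\alpha\mid B,x)-H(\Sigma\mid B,x)$, we get
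$$I(x;\alpha\mid B_1)\le w+\varepsilon-\theta/j\le p+\varepsilon.$$

Let $\mathcal A$ be the smallest $(B_1,x)$-definable affine space containing $\alpha$, and let $j'\le j-1$ be its dimension. Over $B_1$, the point $x$ and $j'$ copies of it over $(B_1,\alpha)$ determine $\alpha$. By (C1),
$$jp-T-\varepsilon\le(j'+1)(p+\varepsilon).$$
As $T<up$ and $\varepsilon$ is small, $j'\ge j-u$.

Let $V$ be the orthogonal complement of the direction of $\mathcal A$. It contains $v$ and has codimension $j'$. The space $\mathcal A$ is spanned by $\alpha$ and $j'$ copies of $\alpha$ over $(B_1,x)$. Hence
$$I(x;V\mid B,\alpha)\le j'\big(H(\alpha\mid B_1)-H(\alpha\mid B_1,x)\big)\le(j-1)(p+\varepsilon)\le jp.\qquad∎$$

## 5. Singular matrices of inner products

For a linearly independent tuple $F$, let $\langle x,y\rangle_F$ be the inner product of the orthogonal projections of $x$ and $y$ onto $F^\perp$. Write $\langle x,Y\rangle_F$ and $\langle X,Y\rangle_F$ for the corresponding row vector and matrix. If $F=(F',z)$, then
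$$\langle x,y\rangle_{F'}=\langle x,y\rangle_F+\lambda\,\langle z,y\rangle_{F'},\qquad\lambda=\frac{\langle x,z\rangle_{F'}}{\langle z,z\rangle_{F'}}.\tag{2}$$

A *configuration* of shape $(k,q,e,r)$ consists of tuples $F,X,Y$ of points of $P$, with $F$ linearly independent, such that
$$|F|=k,\qquad|Y|=q,\qquad|X|=e+r,\qquad\operatorname{rank}\langle X,Y\rangle_F\le e.$$
Its *cost* is $\Delta(F,X,Y)$. We refer to the points of $X$ as rows and those of $Y$ as columns.

Call $P$ *$R$-spread* if $\delta(P\cap W)\le\delta(P)-\min(\operatorname{codim}W,R)$ for every subspace $W$. In that case, a point $x\in P$ lying in a $B$-definable subspace $W$ has $\Delta(x\mid B)\ge\min(\operatorname{codim}W,R)$.

**Proposition 7.** There is an absolute $c_0>0$ with the following property. Let $k\ge R\ge1$ and $D\ge k+R+1$, and let $P$ be $R$-spread. Then every configuration of shape $(k,2,1,1)$ has cost at least $c_0R/\log^4(2R)$.

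First note that the cost is at least 1. If $(F,Y)$ is linearly dependent, some column lies in a proper subspace defined by earlier points. Otherwise $x\mapsto\langle x,Y\rangle_F$ is onto, and some row does. So for the rest of this section we may assume that $R$ exceeds a large absolute constant.

### 5.1 States

A *state* is a tuple $(F,Y,x,\Lambda)$ with $F,Y$ as above, $x\in P$, and
$$\Lambda=\operatorname{span}(\langle x,Y\rangle_F\mid A),\qquad\text{where }A=(F,Y,\Lambda).$$
Its *dimension* is $e=\dim\Lambda$. Put
$$w=\Delta(x\mid A),\qquad\Gamma=\Delta(F,Y)+ew-H(\Lambda\mid F,Y).$$
By (C1) and (C2), $\Gamma\ge\Delta(F,Y)\ge0$.

**Lemma 8.**

(i) In a state, taking $e+r$ copies of $x$ over $A$ as rows gives a configuration of cost $\Gamma+rw$, for any $r\ge0$.

(ii) A configuration of shape $(k,q,e,r)$ gives a state with the same $F,Y$, with dimension at most $e$, and with $\Gamma+rw\le\Delta(F,X,Y)$.

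*Proof.* (i) The rows span $\Lambda$, so $H(X\mid F,Y)=H(\Lambda\mid F,Y)+(e+r)H(x\mid A)$.

(ii) Let $\Lambda_1$ be the row space, of dimension $e_1\le e$. Choose a row $x$ minimizing $w_1=\Delta(x\mid F,Y,\Lambda_1)$. Let $\Lambda=\operatorname{span}(\langle x,Y\rangle_F\mid F,Y,\Lambda_1)$, of dimension $e_0$. This gives a state with $w\le w_1$.

The space $\Lambda_1$ is determined by $\Lambda$ and $e_1-e_0$ of the rows. At least $e_0+r$ rows remain, each with deficiency at least $w_1$ over $(F,Y,\Lambda_1)$. Therefore $\Delta(X\mid F,Y)\ge(e_0+r)w_1-H(\Lambda\mid F,Y)$. ∎

From now on each state carries a parameter $r$, a power of 2. Its *cost* is $c=\Gamma+rw$. By Lemma 8(ii), to produce a state of given cost it suffices to produce a configuration of that cost. Put
$$\ell=\lceil\log R\rceil,\qquad u=\ell r,\qquad N=(\ell+2)u,\qquad q=10\ell^4r.$$
A state is *admissible* if
$$|F|\le k,\qquad|Y|=q\le R/10,\qquad e\le N,\qquad c\le rR/100.$$

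Every admissible state satisfies
$$r\le q/2\le w\le R/100.\tag{3}$$
Only the middle inequality needs proof. Each column lying in the span of $F$ and the earlier columns contributes at least $R/2$ to $\Delta(F,Y)\le rR/100$. So there are fewer than $r$ such columns. The preimage of $\Lambda$ under $\langle\,\cdot\,,Y\rangle_F$ therefore has codimension at least $q-r-N\ge q/2$, and spreadness applies.

### 5.2 Removing a point from $F$

**Lemma 9.** Given an admissible state with $F=(F',z)$, there is a state on $F'$ with the same $Y$ and $r$, with dimension at most $e+1$, and with cost at most $c-r/2$.

*Proof.* Put $\theta=\langle z,Y\rangle_{F'}$ and $L=\operatorname{span}(\langle x,Y\rangle_{F'}\mid A)$. By (2), $L\subseteq\Lambda+\mathbb R^*\theta$. The tuple $(F',Y,x,L)$ is a state. Denote its data by $A',w',\Gamma'$, so that $w'\le w$. Let $w_z=\Delta(z\mid A')$.

*Case 1: $\theta\in\Lambda$.* Take as rows $z$ and $e+r-1$ copies of $x$ over $A$. By (2), their row vectors with respect to $F'$ all lie in $\Lambda$. The cost is $\Gamma+(r-1)w\le c-r$, by (3).

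*Case 2: $w_z\ge w'+r$.* By (C1), $H(\Lambda\mid A',z)\le e(w-w')$. The chain rule gives
$$\Gamma=\Delta(F',Y)-H(L\mid F',Y)+w_z-H(\Lambda\mid A',z)+ew.$$
Since $\dim L\le e+1$, it follows that $\Gamma\ge\Gamma'-w'+w_z\ge\Gamma'+r$. So $(F',Y,x,L)$ has cost at most $c-r$.

*Case 3: $\theta\notin\Lambda$ and $w_z<w'+r$.* Choose an $A$-definable vector $\gamma\perp\Lambda$ with $\gamma\cdot\theta=\langle z,z\rangle_{F'}$. By (2),
$$\Big\langle x,\ z-\sum_i\gamma_iy_i\Big\rangle_{F'}=0.\tag{4}$$
We have $I(x;z,\Lambda\mid A')=w-w'$. Hence
$$\Delta(z\mid A',x)\le w_z+w-w'<w+r\le R/50.$$

Take $J=\lfloor R/2\rfloor$ copies $(z_l,\Lambda_l)$ of $(z,\Lambda)$ over $(A',x)$. The span of $F',Y,z_1,\dots,z_{l-1}$ has codimension at least $2R/5$, so by spreadness it does not contain $z_l$. The $J$ copies of (4) are thus linearly independent equations for $x$. Spreadness and (C1) give
$$J\le\Delta\big(x\mid A',(z_l,\Lambda_l)_{l\le J}\big)\le w'+J(w-w').$$
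Since $w'\le R/100$, we conclude that $w'\le w-1/2$.

Now take as rows $z$, then $e$ copies of $x$ over $A$, then $r$ copies of $x$ over $A'$. Their row vectors with respect to $F'$ lie in $\Lambda+\mathbb R^*\theta$. The cost is at most $\Gamma+rw'\le c-r/2$. ∎

### 5.3 Controlling the dimension

**Lemma 10.** Given an admissible state with $e=N$, there is a state with the same $F$ that has one of the following forms.

(a) It has the same $Y$ and $r$, dimension less than $N$, and cost at most $c+r/4$.

(b) It has $2q$ columns, parameter $2r$, dimension at most $N$, and cost at most $2c(1+10/\ell)$.

*Proof.* Order $Y$ so that $\Lambda$ projects isomorphically onto the first $N$ coordinates. Let $v$ consist of the first $N$ coordinates of $\langle x,Y\rangle_F$. The space $\Lambda$ is described by vectors $\alpha_i$ with $\langle x,y_i\rangle_F=\alpha_i\cdot v$, for $N<i\le q$. For $N\le i\le q$, put
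$$B_i=(F,y_1,\dots,y_i,\alpha_{N+1},\dots,\alpha_i).$$
Keeping only the first $i$ columns gives a state; let $\Gamma_i$ be its value of $\Gamma$. For $i>N$ define
$$w_i=I(x;y_i,\alpha_i\mid B_{i-1}),\qquad g_i=\Gamma_i-\Gamma_{i-1}=\delta(P)-H(y_i,\alpha_i\mid B_{i-1})+Nw_i.$$
Then $\sum_iw_i\le w$. Also, by (C1),
$$g_i\ge Nw_i-H(\alpha_i\mid B_{i-1},y_i)\ge0.\tag{5}$$

Set
$$s=q-N,\qquad\mu=(1+1/\ell)\Gamma/s,\qquad p=3c/(su)>0.$$
Since $\ell$ is large,
$$q/s\le1+1/\ell,\qquad su\ge4(\ell+1)N^2.\tag{6}$$

Call $i>N$ *good* if $g_i\le\mu$ and $\Gamma_i\le\mu(i-N)$. There are at least $s/(\ell+1)$ good indices. This is clear if $\Gamma=0$. Otherwise, the sequence $\Gamma_i-\mu(i-N)$ starts non-negative, ends at $-\Gamma/\ell$, and falls by at most $\mu$ per step. After its last non-negative term, every falling step is good, and there are at least $\Gamma/(\ell\mu)=s/(\ell+1)$ such steps.

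**Case 1: $w_i\le p$ for some good $i$.** Let $X$ consist of $N+2r$ copies of $x$ over $B_i$. As columns take $y_1,\dots,y_i$ and $2q-i$ copies of $y_i$ over $(B_{i-1},X)$. Every column of the resulting matrix is a combination of the first $N$, so the rank is at most $N$.

Since $\alpha_i$ is definable from $(B_{i-1},y_i,X)$, (C1) gives
$$\Delta(y_i\mid B_{i-1},X)=\delta(P)-H(y_i,\alpha_i\mid B_{i-1})+I(X;y_i,\alpha_i\mid B_{i-1})\le g_i+2rw_i.$$
The cost is therefore at most
$$\Gamma_i+2rw+(2q-i)(\mu+2rp)\le2q\mu+2rw+4qrp.$$
By (6), $2q\mu\le2(1+3/\ell)\Gamma$ and $4qrp\le14c/\ell$. This gives (b).

**Case 2: $w_i>p$ for every good $i$.** Suppose that (a) fails. A *cut of price $\pi$* is a proper subspace $V\ni v$ of $(\mathbb R^*)^N$ with $I(x;V\mid A)\le\pi$. We show that no cut is very cheap, and then construct a very cheap one.

*Step 1: a lower bound on prices.* Let $V$ be a cut of price $\pi$. Shrinking it, we may assume $V=\operatorname{span}(v\mid A,V)$. Let $j$ be its codimension and let $\Lambda_V\subset\Lambda$ be its preimage. Then $(F,Y,x,\Lambda_V)$ is a state of dimension $N-j$, with
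$$\Delta(x\mid F,Y,\Lambda_V)\le w+\pi,\qquad H(\Lambda_V\mid F,Y)\ge H(\Lambda\mid F,Y)-H(\Lambda\mid F,Y,\Lambda_V).$$
Its cost is thus at most $c+2N\pi-\big(jw-H(\Lambda\mid F,Y,\Lambda_V)\big)$. Put
$$B'_i=(F,Y,\Lambda_V,\alpha_{N+1},\dots,\alpha_i),\qquad T_i=jw_i-H(\alpha_i\mid B'_{i-1}).$$
The chain rule and the failure of (a) give
$$\sum_iT_i\le jw-H(\Lambda\mid F,Y,\Lambda_V)<2N\pi-r/4.\tag{7}$$

For a given $i$, let $x^*$ be a copy of $x$ over $B_i$, with corresponding vector $v^*$. Lemma 6 applies to $\alpha_i$ and $x^*$ over $B'_{i-1}$, with $w_i$ in place of $w$. Its hypotheses hold for the following reasons.

- The restriction of $\alpha_i$ to $V$ is determined by $\Lambda_V$. So $\alpha_i$ lies in a $B'_{i-1}$-definable affine space of dimension $j$.
- By (C2), $\operatorname{span}(v^*\mid B'_i)=(\mathbb R^*)^N$.
- We have $I(x^*;\alpha_i\mid B'_{i-1})\le H(x\mid B_{i-1})-H(x\mid B_i)=w_i$.

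Hence every $T_i\ge0$, and (7) shows that
$$\text{every cut has price greater than }r/(8N).\tag{8}$$

*Step 2: transferring subspaces from $x^*$ to $x$.* Suppose Lemma 6 gives a proper subspace $V^*\ni v^*$ with $I(x^*;V^*\mid B'_i)\le\pi'$. Since $I(x^*;B'_i\mid B_i)=0$, we also have $I(x^*;V^*\mid B_i)\le\pi'$.

By saturation, choose $V'$ so that $(x,V')$ and $(x^*,V^*)$ have the same type over $B_i$. Replace $V'$ by a copy over $(B_i,x)$. Then $v\in V'$ and
$$I(x;V'\mid A)\le H(V'\mid B_i)-H(V'\mid B_i,x)\le\pi'.$$
So $V'$ is a cut of price $\pi'$, with the same codimension as $V^*$.

*Step 3: halving the price.* We claim that for $\nu=0,\dots,\ell$ there is a cut of codimension at least $N-(\nu+1)u$ and price $2^{-\nu}Np$.

For $\nu=0$, take a good $i$ and apply Lemma 6 to $\alpha_i$ and $x$ over $(B_{i-1},y_i)$, with $j=N$ and bound $w_i$. This is allowed because $p<w_i$ and, by (5), $T\le\mu\le2c/s<up$. As in Step 2, a copy of the resulting subspace over $(B_i,x)$ is the required cut.

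Now suppose we have such a cut for some $\nu<\ell$. Its codimension $j$ is at least $2u$. By (7), (6) and the count of good indices, some good $i$ has
$$T_i<2N^2\,2^{-\nu}p\,(\ell+1)/s\le u\,2^{-\nu-1}p.$$
Apply Lemma 6 as in Step 1, with $2^{-\nu-1}p<w_i$ in place of $p$, and then use Step 2. This proves the claim.

For $\nu=\ell$ we obtain a cut of price
$$2^{-\ell}Np\le\frac{3Nc}{suR}\le\frac{3r}{400(\ell+1)N}.$$
This contradicts (8). ∎

### 5.4 Proof of Proposition 7

Suppose a configuration of shape $(k,2,1,1)$ has cost at most $\eta R/\ell^4$, where $\eta$ is a small absolute constant. One column of its matrix is a multiple of the other. Add $10\ell^4-2$ copies of that column over the remaining points. The rank stays at most 1, and each copy adds at most $\eta R/\ell^4$ to the cost. Lemma 8 gives an admissible state with $r=1$ and $c\le10\eta R$.

Perform $k$ rounds. In each round, first apply Lemma 10 if $e=N$. Afterwards $e<N$, because $N$ doubles in outcome (b). Then apply Lemma 9. Consider
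$$\Psi=\frac cr\,(1+10/\ell)^{-\log r}.$$
While $r\le R$, the second factor lies between $\exp(-10)$ and 1. So $\Psi$ rises by at most $1/4$ within a round, and falls by at least $\exp(-10)/4$ over a whole round.

It follows inductively that $c/r\le\exp(10)(10\eta R+1)\le R/100$. By (3), $q\le R/50$ before any doubling, so $r\le q\le R/10$ after it. Thus every state that occurs is admissible.

After $k\ge R$ rounds, $\Psi\le10\eta R-\exp(-10)R/4<0$. This is impossible, since costs are non-negative. ∎

## 6. Proof of Theorem 1

We first turn the quadratic condition of equal volumes into a rank condition.

**Lemma 11.** Let $F=(F',z)$, $y$, $x$, $x'$ consist of points of $P$, with $(F,y)$ linearly independent and $\Delta(F,y,x,x')\le g$. Suppose $x$ and $x'$ are equidistant from the span of $(F,y)$. Then there is a configuration of shape $(k,2,1,1)$, with $k\in\{|F|-1,|F|\}$, of cost at most $108g$.

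*Proof.* Let $Y=(y_1,\dots,y_4)$ consist of $y$ and three copies of it over $(F,x,x')$. Put $A=(F,Y,x')$, so that $\Delta(A,x)\le4g$.

It suffices to find $G\in\{F,F'\}$, a pair $Y'$ and a point $x_0$ among these points, and a tuple $A'\supseteq(G,Y')$, such that
$$\Delta(x_0\mid A')\le52g\quad\text{and}\quad\langle x_0,Y'\rangle_G\text{ lies in an }A'\text{-definable line through }0.\tag{9}$$
Two copies of $x_0$ over $A'$ then give a configuration of cost at most $4g+104g$.

Put
$$\xi=\langle x,x\rangle_F,\qquad\beta_i=\langle x,y_i\rangle_F,\qquad Q_i=\langle y_i,y_i\rangle_F>0,\qquad\theta_i=\langle z,y_i\rangle_{F'}.$$
Let $\rho_i\in\mathbb F_A$ be the squared distance from $x'$ to the span of $(F,y_i)$. With $\lambda$ as in (2),
$$\beta_i^2=Q_i(\xi-\rho_i),\qquad\beta_i=\langle x,y_i\rangle_{F'}-\lambda\theta_i.\tag{10}$$
Condition (9) is immediate in three cases.

- If $\xi\in\mathbb F_A$, or two of the $\rho_i$ coincide, take $x_0=x$, $G=F$, $A'=A$ and a suitable pair from $Y$.
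- If $\lambda=0$, take $x_0=x$, $G=F'$, $Y'=(z,y_1)$ and $A'=A$.
- If some $\theta_i=0$, take $x_0=z$, $G=F'$, $A'=(F',Y)$ and a pair containing $y_i$.

Assume that none of these holds. In particular, $\xi$ is transcendental over $\mathbb F_A$. Take copies $x_1,\dots,x_{13}$ of $x$ over $A$. Let $E_l$ be the field generated by the numbers $\langle x_n,y_i\rangle_{F'}$ with $n\le l$.

*Claim: some ratio $\theta_i/\theta_j$ with $i\ne j$ is algebraic over $E_{12}$.*

Given the claim, (C1) yields $H(\theta_i/\theta_j\mid F',Y)\le12\,I(x;A\mid F',Y)\le48g$. Then (9) holds with $x_0=z$, $G=F'$, $Y'=(y_i,y_j)$ and $A'=(F',Y,\theta_i/\theta_j)$.

To prove the claim, let $\omega$ be the tuple of the twelve numbers $\theta_i,Q_i,\rho_i$. For some $0\le l\le12$, it has the same transcendence degree over $E_l$ as over $E_{l+1}$. Put $M=E_l(\omega)$. From now on let $\xi,\beta_i,\lambda$ refer to $x_{l+1}$.

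By Lemma 5, $\xi$ is transcendental over $M$. Since the $\rho_i$ are distinct, no non-empty product of distinct $\beta_i^2$ is a square in $M(\xi)$. Hence the square-free monomials in the $\beta_i$ are linearly independent over $M(\xi)$.

If the claim fails, a generic derivation $\partial:M\to M$ over $E_l$ makes the four numbers $\tau_i=\partial\theta_i/\theta_i$ distinct. By the choice of $l$, it extends to a derivation of $\mathbb R^*$ vanishing on $E_{l+1}$. Differentiating (10) gives
$$c_i\beta_i(\tau_i\lambda+\partial\lambda)+\partial\xi+f_i=0\qquad(1\le i\le4),$$
where $c_i=2\theta_i/Q_i\in M^\times$ and $f_i=(\xi-\rho_i)\,\partial Q_i/Q_i-\partial\rho_i\in M(\xi)$.

So the $4\times4$ matrix with rows $(c_i\beta_i\tau_i,\ c_i\beta_i,\ 1,\ f_i)$ is singular. In its determinant, the coefficient of $\beta_i\beta_j$ is $\pm c_ic_j(\tau_i-\tau_j)(f_{i'}-f_{j'})$, where $\{i',j'\}$ is the complementary pair. Hence all the $f_i$ are equal.

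The $3\times3$ matrix with rows $(c_i\beta_i\tau_i,\ c_i\beta_i,\ 1)$, $i\le3$, therefore annihilates $(\lambda,\partial\lambda,\partial\xi+f_1)$. Its determinant has a non-zero coefficient of $\beta_1\beta_2$. Thus $\lambda=0$, a contradiction. ∎

**Proof of Theorem 1.** By (1) we may assume $a\ge8$. For a large absolute constant $C_0$, put
$$\kappa_m=\frac{C_0\,a\log^4b}{\min(m,a)},\qquad f(D)=1+\sum_{1\le m\le D-a+2}\kappa_m.$$
Then $f(d)=O((d+a\log b)\log^4b)$. It suffices to show that, for large $t$, every set of at least $t^{f(d)}$ points in $\mathbb R^d$ has a rainbow $t$-subset.

Suppose there are counterexamples $P$ for arbitrarily large $t$. For each, choose a flat $E$ maximizing $|P\cap E|\,t^{-f(\dim E)}$, and replace $P$ by $P\cap E$. With $D=\dim E$, we have $|P|\ge t^{f(D)}$. Every subset of an $(a-2)$-flat is rainbow, so $m:=D-a+2\ge1$.

Pass to a subsequence on which $D$ is constant, identify $E$ with $\mathbb R^D$, and put $K=t^{\kappa_m}$. The sequence $(\kappa_i)$ is non-increasing. So by maximality, every flat of codimension $i$ in $E$ contains at most $K^{-\min(i,m)}|P|$ points of $P$.

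Form the ultrapower of Section 3. By Lemma 4 there is a tuple $(z_0,F,y,x,x')$ of points of $P$, with $|F|=a-3$ and deficiency at most $g=(2a-1)/\kappa_m$, such that
$$\operatorname{vol}(z_0,F,y,x)=\operatorname{vol}(z_0,F,y,x')\ne0.$$
Name $z_0$ as a constant and make it the origin. The remaining points still have deficiency at most $g$. Lemma 11 gives a configuration of shape $(k,2,1,1)$, with $k\in\{a-4,a-3\}$, of cost at most $108g$.

Let $R=\min(m,a-4)$. Then $\min(m,a)/2\le R\le b$, the set $P$ is $R$-spread, $k\ge R$, and $D\ge k+R+1$. Proposition 7 gives
$$\frac{216\min(m,a)}{C_0\log^4b}\ge108g\ge\frac{c_0R}{\log^4(2R)}\ge\frac{c_0\min(m,a)}{32\log^4b}.$$
This is false if $C_0$ is large enough. ∎

## 7. Proof of Theorem 2

We return to finite sets, and implied constants may now depend on $a$ and $d$. We adapt the idea, due to Solymosi and Vu [10], of counting equidistant pairs inside the cells of a partition. A *quadric* is the zero set of a polynomial of degree at most 2. It *splits* a set if it contains some but not all of its points.

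**Lemma 12.** Let $P\subset\mathbb R^d$ lie on a complex variety $V$ of dimension $k\ge1$ and bounded degree. Suppose $|P|\le Ms$ with $M,s\ge1$, and fix $\varepsilon>0$. Then $P$ has a partition into $O(M^{1+\varepsilon})$ parts of size at most $s$ such that every quadric splits $O(M^{1-1/k+\varepsilon})$ parts.

*Proof.* This is the standard iteration of polynomial partitioning. Induct on $k$ and then on $M$. Bounded $M$ is trivial, and a zero-dimensional variety is divided into singletons. We may assume that $V$ is irreducible.

Choose a real linear projection to $\mathbb R^k$ that is finite on $V$ and injective on $P$. For a large constant $L$, the Guth–Katz partition theorem [6] gives a polynomial of degree at most $L$ whose complement has $O(L^k)$ cells, each containing $O(|P|/L^k)$ projected points. The points lying above its zero set are on a bounded-degree variety of dimension less than $k$. We treat them by induction, with $\varepsilon/2$ in place of $\varepsilon$.

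A quadric containing $V$ splits nothing. The intersection of $V$ with any other quadric projects into a hypersurface of degree bounded independently of $L$. Such a hypersurface meets $O(L^{k-1})$ cells [1]. Recursing in each cell, with $O(M/L^k)$ in place of $M$, contributes $O(L^{-k\varepsilon})$ times each of the two claimed bounds. For large $L$ this closes the induction. ∎

Put $g=2a-1$. We prove the following by induction on $k\ge1$; the case $k=d$ is Theorem 2.

> If $P$ lies on a bounded-degree variety $V$ of dimension $k$ and has no rainbow $t$-subset, then $|P|\le t^{g(k+1)/2+o(1)}$.

We may assume that $V$ is irreducible. Let $m$ be the largest number of points of $P$ on a quadric not containing $V$. For $Z\in P^{a-1}$ and $\rho>0$, the locus $\operatorname{vol}(Z,x)=\rho$ is such a quadric, because it misses the points of $Z$. If $k=1$, then $m=O(1)$ by Bézout's theorem, and Lemma 4 gives $|P|=O(t^g)$.

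Let $k\ge2$. By induction, $m\le t^{gk/2+o(1)}$. If the statement fails, we may pass to a subset of size $n\asymp t^{g(k+1)/2+\eta}$, for a fixed $\eta>0$ and arbitrarily large $t$. Apply Lemma 12 with $s=t^{g/2}$, $M=n/s$, and $\varepsilon$ much smaller than $\eta$. Discard the parts of size less than $s'=sM^{-2\varepsilon}$. This leaves a set $P'$ of $(1-o(1))n$ points. If $X$ denotes the bound on the number of parts split by a quadric, then
$$X=o(nt^{-g}),\qquad s'/m\ge t^g/n.\tag{11}$$

For uniform $Z\in(P')^{a-1}$, we estimate in two ways the expected number of ordered pairs $x\ne x'$ in the same part with $\operatorname{vol}(Z,x)=\operatorname{vol}(Z,x')$.

*Lower bound.* Let $n_\rho$ count the $x\in P'$ with $\operatorname{vol}(Z,x)=\rho$. Lemma 4 gives $\mathbb E\sum_{\rho>0}n_\rho^2\ge ct^{-g}n^2$. The classes with $n_\rho\ge ct^{-g}n/2$ contribute at least half of this lower bound. Consider one such class.

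If at least half of its points lie in split parts, it yields $\Omega(n_\rho^2/X)$ pairs by Cauchy–Schwarz, since $X=o(n_\rho)$. Otherwise at least half lie in parts that it contains entirely, and it yields $\Omega(n_\rho s')=\Omega(n_\rho^2s'/m)$ pairs. By (11), both quantities are $\Omega(n_\rho^2t^g/n)$. So the expected number of pairs is $\Omega(n)$.

*Upper bound.* Fix $x\ne x'$. The polynomial $\operatorname{vol}(Z,x)^2-\operatorname{vol}(Z,x')^2$ has degree at most 2 in each point of $Z$. It does not vanish identically on $P^{a-1}$: since $P$ lies in no $(a-2)$-flat, we can choose $Z\ni x$ with $(Z,x')$ affinely independent. Exposing the points of $Z$ one at a time shows that it vanishes with probability at most $(a-1)m/|P'|$.

There are at most $ns$ pairs within parts. So the expected number is $O(sm)\le t^{g(k+1)/2+o(1)}=o(n)$, a contradiction. ∎

## 8. Proof of Proposition 3

Keep each point of $\{1,\dots,M\}^d$ independently with probability $M^{2-a}$. An $(a-2)$-flat contains at most $M^{a-2}$ grid points, and the grid spans $M^{O(1)}$ flats. By Chernoff's bound, some outcome has at least $M^{d-a+2}/2$ points, with $O(\log M)$ of them on every $(a-2)$-flat.

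A subset of $t$ of these points, with $t$ at least a large multiple of $\log M$, spans $\Omega(t^a)$ non-degenerate simplices. For each simplex, $((a-1)!\operatorname{vol})^2$ is an integer of size $O(M^{2a-2})$. Hence a rainbow subset has size $O(M^{2(a-1)/a})$. Taking $M\asymp n^{1/(d-a+2)}$ completes the proof. ∎

It remains open whether the logarithms in Theorem 1 can be removed. When $a$ is close to $d$, the upper and lower bounds are still far apart.
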